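\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\F}{{\mathrm F}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\Sym}{{\mathrm S}}

\begin{document}
\title[A short proof of the bound on lowest $\fsl(2)$-types]
{A short proof of the sharp bound on \\
lowest $\fsl(2)$-types in $\fsl(n)$-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 3$. Lhou and Willenbring proved that each finite dimensional
irreducible representation of $\fsl_n$, restricted to a principal
$\fsl_2$-subalgebra, has a constituent of dimension at most $n$. We give a
short proof, which needs no computer calculation and does not depend on the
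parity of $n$. For the other embeddings of $\fsl_2$, the same argument
improves their bound.

The ingredients are Euler's identity for binary forms, the Vandermonde
determinant, and a generic choice of basis.
\end{abstract}
\maketitle

\section{Introduction}\label{sec_intro}

Write $\F_d$ for the space of complex binary forms of degree $d$. It is the
irreducible representation of $\fsl_2$ of dimension $n=d+1$, and for $n\geq2$
it realizes $\fsl_2$ as a subalgebra of $\fsl_n$. The subalgebras that arise
in this way are the \emph{principal} $\fsl_2$-subalgebras of $\fsl_n$ (see
\cite{Kostant}).

An irreducible representation of $\fsl_n$ usually has very many constituents
under such a subalgebra. Willenbring and Zuckerman \cite{WZ} showed, in a more
general setting, that for $n\geq3$ the dimension of the smallest one is bounded
independently of the representation. The best bound was found by Lhou and
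Willenbring.

\begin{thm}[\cite{LW}]\label{thm_main}
Let $\fs$ be a principal $\fsl_2$-subalgebra of $\fsl_n$, where $n\geq3$.
Every finite dimensional irreducible complex representation $V$ of $\fsl_n$
has an $\fs$-submodule isomorphic to $\F_c$ for some $0\leq c<n$.
\end{thm}

The example $V=\bbC^n$ shows that the bound is attained. The theorem is applied
in \cite{HSW} to branching from the general linear group to the symmetric
group.

The only earlier proof that we know is the one in \cite{LW}. It passes through
the symplectic or the orthogonal group, according to the parity of $n$, and
uses the Cartan--Helgason theorem and the Pieri rules to arrive at symmetric
powers of spaces of binary forms. These are then treated degree by degree, by
means of a computer generated table, Hermite reciprocity, and the branching
algebra.

We use none of these steps. We single out a property of vectors, being
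\emph{good}, which forces a small constituent, is Zariski open, and is
preserved by tensor products (Section \ref{sec_notation}). A short calculation
shows that the form $X^e+Y^e$ is good for $2\leq e<n$ (Section
\ref{sec_binary}). Multiplying a tensor power of this form by the Vandermonde
determinant gives a good decomposable vector in an exterior power of $\bbC^n$.
It follows that the highest weight vector of $V$ with respect to a generic
basis is good, which proves the theorem (Section \ref{sec_general}).

The last two sections are not needed for the proof. Section
\ref{sec_nonprincipal} treats the remaining embeddings of $\fsl_2$, and Section
\ref{sec_view} compares the method with the earlier one.

Several of our tools are borrowed. Building up a representation by adding
highest weights is basic to both \cite{WZ} and \cite{LW}. Transvectants are
classical (see \cite[Chapter 5]{Olver}), and so is the practice of testing them
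on a form with few terms. Identity \eqref{eq_vandermonde} below is an instance
of the classical Wronskian isomorphism
$\Sym^k(\F_{n-k})\cong\wedge^k(\F_{n-1})$ (see \cite{AC,MW}), which is used in
\cite{LW} for odd $n$.

\section{Notation and conventions}\label{sec_notation}

A \emph{module} is a finite dimensional complex representation of $\fsl_2$, or
equivalently of $\SL_2$. Modules are completely reducible. A
\emph{homomorphism} is an equivariant linear map. The variables of a binary
form are $X$ and $Y$, and we put $\F_c=0$ for $c<0$.

\subsection{Low vectors and good vectors}

Fix a positive integer $d$. In the proof of Theorem \ref{thm_main} it will be
$n-1$. We call a vector $v$ in a module $A$
\begin{itemize}
\item \emph{low} if $\varphi(v)\neq0$ for some homomorphism
      $\varphi:A\to\F_c$ with $c\leq d$;
\item \emph{good} if $v\otimes f\in A\otimes\F_b$ is low for every
      $0\leq b\leq d$ and every non-zero $f\in\F_b$.
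\end{itemize}
A submodule that contains a low vector maps onto some $\F_c$ with
$0\leq c\leq d$, and therefore contains a copy of it.

\begin{lem}\label{lem_formal}
Let $A$ and $B$ be modules.
\begin{enumerate}
\item[(a)] Good vectors are low.
\item[(b)] If $v\in A$ and $w\in B$ are good, then so is $v\otimes w$.
\item[(c)] If $\iota:A\to B$ is an injective homomorphism, then $v\in A$ is
           good if and only if $\iota(v)$ is good.
\item[(d)] The good vectors form a Zariski open subset of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take $b=0$.

(b) Let $0\neq f\in\F_b$ with $b\leq d$. Since $w$ is good, there is a
homomorphism $\varphi:B\otimes\F_b\to\F_c$ with $c\leq d$ and
$f':=\varphi(w\otimes f)\neq0$. Then $1\otimes\varphi$ sends
$v\otimes w\otimes f$ to $v\otimes f'$, which is low since $v$ is good. Hence
$v\otimes w\otimes f$ is low.

(c) A vector is good whenever its image under some homomorphism is good. Apply
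this to $\iota$ and to an equivariant left inverse of $\iota$.

(d) Let $\pi_b$ be the equivariant projection of $A\otimes\F_b$ onto the sum of
its isotypic components of types $\F_0,\dots,\F_d$. Then $v$ is good exactly
when the linear maps $f\mapsto\pi_b(v\otimes f)$ on $\F_b$ are injective for
$b=0,\dots,d$. These maps depend linearly on $v$, and injectivity is an open
condition.
\end{proof}

\section{Binary forms}\label{sec_binary}

The operator $\partial_X\otimes\partial_Y-\partial_Y\otimes\partial_X$ on
$\bbC[X,Y]\otimes\bbC[X,Y]$ commutes with $\SL_2$. Applying it $r$ times and
then multiplying the two factors gives a homomorphism
\[
  \F_e\otimes\F_b\to\F_{e+b-2r},\qquad p\otimes f\mapsto(p,f)_r,
\]
called the $r$-th \emph{transvectant}. The mixed partial derivatives of
$p=X^e+Y^e$ vanish, so for this form and $1\leq r\leq e$ we have
\begin{equation}\label{eq_trans}
  (p,f)_r=\frac{e!}{(e-r)!}
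  \left(X^{e-r}\,\partial_Y^rf+(-1)^r\,Y^{e-r}\,\partial_X^rf\right).
\end{equation}

\begin{lem}\label{lem_form}
If $2\leq e\leq d$, then $p=X^e+Y^e\in\F_e$ is good.
\end{lem}

\begin{proof}
Let $f\in\F_b$ with $0\leq b\leq d$, and suppose that $p\otimes f$ is not low.
We must show that $f=0$. This is clear for $b=0$, because $p$ is low. For
$b\geq1$, put $r=\lceil\min(e,b)/2\rceil$. As $e\geq2$, we have
\[
  1\leq r<e,\qquad r\leq 2r-1\leq b,\qquad e+b-2r\leq\max(e,b)\leq d.
\]
By the last inequality, both $(p,f)_r$ and $(p,f)_{r+1}$ vanish. With
$\sigma=(-1)^{r+1}$, formula \eqref{eq_trans} turns these two conditions into
\[
  G:=X^{e-r}\,\partial_Y^rf=\sigma\,Y^{e-r}\,\partial_X^rf,
  \qquad
  X^{e-r-1}\,\partial_Y^{r+1}f+\sigma\,Y^{e-r-1}\,\partial_X^{r+1}f=0.
\]
Compute $\partial_YG$ from the first expression for $G$, and $\partial_XG$ from
the second. This gives
\[
  Y\partial_YG+X\partial_XG
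  =XY\left(X^{e-r-1}\,\partial_Y^{r+1}f
     +\sigma\,Y^{e-r-1}\,\partial_X^{r+1}f\right)=0.
\]
Since $G$ is homogeneous of degree $(e-r)+(b-r)>0$, Euler's identity yields
$G=0$. Thus $\partial_X^rf=\partial_Y^rf=0$, so no monomial of $f$ is divisible
by $X^r$ or by $Y^r$. But every monomial of degree $b\geq2r-1$ is divisible by
one of them. Hence $f=0$.
\end{proof}

\section{The proof of the general case}\label{sec_general}

Let $n\geq3$ and $d=n-1$. As an $\fs$-module, the defining representation
$E=\bbC^n$ of $\fsl_n$ is $\F_d$.

\subsection{Exterior powers}

An element of $\wedge^kE$ is \emph{decomposable} if it has the form
$u_1\wedge\cdots\wedge u_k$.

\begin{prop}\label{prop_wedge}
For $1\leq k\leq n-1$, there is a good decomposable vector in $\wedge^kE$.
\end{prop}

\begin{proof}
Every vector of $\wedge^{n-1}E\cong E^*\cong\F_d$ is decomposable. Since
$d\geq2$, Lemma \ref{lem_form} settles the case $k=n-1$.

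Now let $k\leq n-2$ and put $e=n-k$, so that $2\leq e\leq d$. Let $p=X^e+Y^e$
and
\[
  u_i=p\,X^{k-i}Y^{i-1}\in\F_d\qquad(1\leq i\leq k).
\]
Regard $\F_c^{\otimes k}$ as the space of polynomials that are homogeneous of
degree $c$ in each of $k$ pairs of variables $(X_j,Y_j)$. Antisymmetrization
embeds $\wedge^kE$ in $\F_d^{\otimes k}$, and by the Vandermonde formula it
sends $u_1\wedge\cdots\wedge u_k$ to
\begin{equation}\label{eq_vandermonde}
  \det\bigl[u_i(X_j,Y_j)\bigr]
  =\Delta\cdot\prod_{j=1}^kp(X_j,Y_j)=\Delta\cdot p^{\otimes k},
  \qquad\text{where }\Delta=\prod_{i<j}(X_iY_j-X_jY_i).
\end{equation}
The vector $p^{\otimes k}$ is good by Lemmas \ref{lem_form} and
\ref{lem_formal}(b). The polynomial $\Delta$ is $\SL_2$-invariant, so
multiplication by $\Delta$ is an injective homomorphism
$\F_e^{\otimes k}\to\F_d^{\otimes k}$. By Lemma \ref{lem_formal}(c), the vector
$\Delta\cdot p^{\otimes k}$ is good, and hence so is
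$u_1\wedge\cdots\wedge u_k$.
\end{proof}

\subsection{A generic highest weight vector}\label{subsec_generic}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We may assume that $V$ is not trivial. Write its highest weight as
$\omega_{k_1}+\cdots+\omega_{k_m}$, where $\omega_k$ is the highest weight of
$\wedge^kE$ and $1\leq k_j\leq n-1$. For a basis $u=(u_1,\dots,u_n)$ of $E$,
put
\[
  v(u)=\bigotimes_{j=1}^m\,(u_1\wedge\cdots\wedge u_{k_j})
  \ \in\ \bigotimes_{j=1}^m\wedge^{k_j}E.
\]
For the standard basis this is a highest weight vector, and it generates a copy
of $V$ (see \cite[Lecture 15]{FH}). This copy contains $v(u)$ for every basis
$u$, because $\SL_n$ acts transitively on the linearly independent
$(n-1)$-tuples in $E$.

For each $1\leq k\leq n-1$, the tuples $u\in E^n$ for which
$u_1\wedge\cdots\wedge u_k$ is good form a Zariski open set by Lemma
\ref{lem_formal}(d), and this set is not empty by Proposition \ref{prop_wedge}.
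The bases also form a non-empty open set. Finitely many non-empty Zariski open
subsets of a vector space have a point in common, so there is a basis $u$ for
which all the factors of $v(u)$ are good. By Lemma \ref{lem_formal}(b) and (a),
the vector $v(u)\in V$ is low. Therefore $V$ contains $\F_c$ for some
$0\leq c\leq d=n-1$.
\end{proof}

\section{The case of a non-principal embedding}\label{sec_nonprincipal}

In \cite[Section 5]{LW} the bound $n$ on the dimension is stated for all
embeddings of $\fsl_2$ in $\fsl_n$. Our argument replaces $n$ by the dimension
of the largest irreducible summand of $\bbC^n$.

\begin{thm}
Let $n\geq3$, and let $\fs\cong\fsl_2$ be a subalgebra of $\fsl_n$. Let $d$ be
the largest integer for which $\F_d$ occurs in the $\fs$-module $\bbC^n$. Then
every finite dimensional irreducible representation of $\fsl_n$ has an
$\fs$-submodule isomorphic to $\F_c$ for some $0\leq c\leq d$.
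\end{thm}

\begin{proof}
Define good vectors using this $d$, which is at least $1$. Call a module $A$
\emph{rich} if $\wedge^kA$ has a good decomposable vector for every
$0\leq k\leq\dim A$. The cases $k=0$ and $k=\dim A$ are automatic, since a
non-zero vector of $\F_0$ is good. By the argument of Section
\ref{subsec_generic}, it suffices to show that $\bbC^n$ is rich. We make three
observations.

First, $\F_0$ is rich, and so is $\F_a$ for $2\leq a\leq d$. Indeed, the proof
of Proposition \ref{prop_wedge} applies to $E=\F_a$, since it then uses Lemma
\ref{lem_form} only in degrees $2\leq e\leq a$.

Second, the natural map $\wedge^iA\otimes\wedge^jB\to\wedge^{i+j}(A\oplus B)$
is injective, so it takes a tensor product of good decomposable vectors to a
good decomposable vector. Hence a direct sum of rich modules is rich. Using
only $j=0$ and $j=2$, we also see that $A\oplus\F_1$ is rich whenever $A$ is
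rich and non-zero.

Third, $A=\F_1\oplus\F_1$ is rich. The vector $v\in A$ with components $X$ and
$Y$ is low. For $0\neq f\in\F_b$ with $1\leq b\leq d$, the transvectants
$(X,f)_1=\partial_Yf$ and $(Y,f)_1=-\partial_Xf$ lie in $\F_{b-1}$ and are not
both zero. So $v$ is good. This settles $k=1$, and also $k=3$, because
$\wedge^3A\cong A$ consists of decomposable vectors. For $k=2$, take the wedge
of a basis of one summand.

Since $n\geq3$, a decomposition of $\bbC^n$ into irreducibles includes either a
summand other than $\F_1$ or two copies of $\F_1$. In both cases we have a
non-zero rich direct summand. Adding the remaining irreducible summands one at
a time shows that $\bbC^n$ is rich.
\end{proof}

\section{A view from the branching algebra}\label{sec_view}

Suppose that $\F_a$ and $\F_b$ occur in the representations of highest weights
$\lambda$ and $\mu$. Multiplication in the branching algebra, as used in
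\cite{LW}, shows that $\F_{a+b}$ occurs for $\lambda+\mu$. This is the zeroth
transvectant. It keeps the type from growing only if one factor is an
invariant, so one has to know in which degrees invariants exist. The answer is
irregular for small degrees, which accounts for the case analysis in \cite{LW}.

Lemma \ref{lem_form} uses two transvectants from the middle of the range
instead. Their values have degree at most the \emph{maximum} of the two given
degrees, so no invariants are needed. In exchange, we do not learn which small
type occurs. In particular, we do not recover the exact lowest types of the
modules $\Sym^m(\F_d)$, which are found in \cite{LW} on the way to Theorem
\ref{thm_main}.

\end{document}
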